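# Linear Representations of the Group of Conjugating Automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{Aut}^0F_n$ be the group generated by the partial conjugations of a free group of large rank. We prove that it has no faithful representation by semisimple matrices over a field of characteristic zero. In particular it embeds in no anisotropic reductive group over such a field, and in no cocompact lattice of a linear semisimple Lie group. The same holds for the automorphism groups of many graph products of abelian groups. Whether $\operatorname{Aut}^0F_n$ is linear at all remains open.

## 1. Introduction

Let $G=W(\Gamma,o)$ be a graph product of finitely generated abelian groups. Corredor and Gutierrez [7] show that $\operatorname{Aut}G$ is generated by labeled graph automorphisms, factor automorphisms, transvections and partial conjugations. The last family generates the group $\operatorname{Aut}^0G$ of automorphisms that send every vertex to a conjugate of itself. For $G=F_n$ this is the McCool group [15], also called the pure loop braid group.

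Transvections are a known obstruction to linearity. Formanek and Procesi [10] used them to prove that $\operatorname{Aut}F_n$ is not linear for $n\ge3$, and their argument is carried over to right-angled Artin groups in [1]. It does not apply to partial conjugations. The linearity of $\operatorname{Aut}^0F_n$, or equivalently of its extension by the permutations of the basis, is Bardakov's Problem 15.9 in [13]; see also [2].

There is evidence on the positive side. The group $\operatorname{Aut}^0F_n$ contains the pure braid group, which is linear [3], [12] and even has faithful unitary representations [4]. We show that $\operatorname{Aut}^0F_n$ behaves differently. A matrix is *semisimple* if it is diagonalizable over an algebraic closure.

**Main Theorem.** *Let $n>1000$, let $k$ be a field of characteristic zero, and let $\rho:\operatorname{Aut}^0F_n\to GL_d(k)$ be a homomorphism. Suppose that conjugation by each element of $\langle x_1,\dots,x_{n-1}\rangle$ has semisimple image. Then $\ker\rho$ contains a non-trivial inner automorphism.*

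This falls short of a solution to Problem 15.9, since it says nothing in positive characteristic and does not exclude Jordan blocks. The bound on $n$ has not been optimized.

Here is the plan. As in [10], we pass to Zariski closures and exploit two commuting copies of a free group (§§2–3). A theorem of Mochizuki shows that the standard free factors have reductive closures. We then differentiate the partial conjugations by the last generator. The fact that their product is inner forces certain modules to resemble reflection representations (§4), and we determine these modules in §5. The fact that they commute then produces a nilpotent ideal in a simple Lie algebra (§6). Graph products are treated in §7.

Non-abelian Hodge theory was applied to representations with finite orbit under a mapping class group by Landesman and Litt [14]. For recent work on the full group $\operatorname{Aut}F_n$, see [5] and [6].

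## 2. Partial Conjugations

Put $m=n-1\ge1000$ and let $F$ be free on $x_1,\dots,x_m,y$. For distinct basis elements $z,v$, the partial conjugation $\sigma_{z,v}$ sends $z$ to $vzv^{-1}$ and fixes the rest of the basis. We identify $F$ with its group of inner automorphisms, so $\phi w\phi^{-1}=\phi(w)$.

Write $\tau_i=\sigma_{x_i,y}$. Then

$$\tau_i\tau_j=\tau_j\tau_i,\qquad \tau_1\cdots\tau_m=y,\qquad \tau_ix_j=x_j\tau_i\quad(j\ne i).\tag{2.1}$$

For $\emptyset\neq I\subset\{1,\dots,m\}$ let $A_I=\langle x_i:i\in I\rangle$, and let $B_I$ be generated by the remaining basis elements. We drop the subscript when $I=\{1,\dots,m\}$. For $a\in A_I$, let $a^\flat$ be the automorphism that fixes $A_I$ and sends $z\in B_I$ to $a^{-1}za$. Then $a\mapsto a^\flat$ is a homomorphism, and

$$a^\flat\text{ commutes with }A_I,\qquad aa^\flat\text{ commutes with }B_I.\tag{2.2}$$

**Lemma 2.1.** *For $N\geq1$, restriction is an isomorphism from the group generated by the $\sigma_{z,v}^N$ onto $\operatorname{Aut}^0\langle x_1^N,\dots,x_m^N,y^N\rangle$.*

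*Proof.* The $\sigma_{z,v}^N$ restrict to the partial conjugations of the smaller free group. An automorphism that fixes $z^N$ fixes $z$, because roots in $F$ are unique. $\square$

We often use the following standard fact. *If a non-abelian free group maps to a finite product of groups with solvable kernel, then it injects into one of the factors.*

## 3. Zariski Closures

From here to the end of §6 we assume that the Main Theorem is false.

**Lemma 3.1.** *There are a simple adjoint complex algebraic group $L$ and a homomorphism $\rho:\operatorname{Aut}^0F\to L$ such that*

1. *$\rho$ is injective on $F$, and $\rho(F)$ is Zariski dense;*
2. *every element of $\rho(A)$ is semisimple;*
3. *each of $\rho(x_i)$, $\rho(y)$, $\rho(\tau_i)$ generates a group with connected Zariski closure.*

*Proof.* Take a counterexample. By finite generation we may suppose $k=\mathbb C$. By Lemma 2.1 we may suppose that the images of the basis elements and of the partial conjugations generate cyclic groups with connected closures. The closures of the images of $F$ and $\operatorname{Aut}^0F$ are then connected.

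The closure of the image of $F$, modulo its largest solvable normal subgroup, is a product of simple adjoint groups. The group $F$ injects into one factor $L$. The closure of the image of $\operatorname{Aut}^0F$ acts on $L$ by inner automorphisms, and this gives $\rho$. $\square$

Let $\mathfrak l$ be the Lie algebra of $L$. Let $T_i$, $K$, $H_I$ be the closures of the images of $\langle x_i\rangle$, $\langle y\rangle$, $A_I$. The $T_i$ are tori, and $H_I$ is the connected group generated by the $T_i$ with $i\in I$.

**Lemma 3.2.** *The map $\rho(a)\mapsto\rho(a^\flat)$ extends to a morphism of algebraic groups $H_I\to L$, written $h\mapsto h^\flat$. The element $h^\flat$ centralizes $H_I$, and $hh^\flat$ centralizes $\rho(B_I)$.*

*Proof.* Let $D\subset H_I\times L$ be the closure of the graph. By (2.2), if $(h,h')\in D$ then $h'$ centralizes $H_I$ and $hh'$ centralizes $\rho(B_I)$. When $h=1$, this makes $h'$ central in $L$, so $h'=1$. Hence $D\to H_I$ is an isomorphism. $\square$

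The next theorem was conjectured by Kashiwara and proved by Mochizuki [16]. We state it as in Drinfeld [9], §1.2.

**Nearby Cycles Theorem.** *Let $\mathcal M$ be a semisimple perverse sheaf of complex vector spaces on a complex algebraic variety, and let $f$ be a regular function. Then the graded object of the nearby cycles $\Psi_f\mathcal M$, for the filtration defined by the unipotent part of the monodromy, is semisimple.*

**Reductivity Lemma.** *Every $H_I$ is reductive.*

*Proof.* Say $I=\{1,\dots,k\}$. Let $\mathcal C$ be the space of distinct points $z_0,z_1,\dots,z_n\in\mathbb C$. Identify $F$ with the normal subgroup of $\pi_1\mathcal C$ obtained by moving $z_0$, the basis being the standard loops around $z_1,\dots,z_n$. Conjugation gives a homomorphism $\pi_1\mathcal C\to\operatorname{Aut}^0F$ that is the identity on $F$. Thus $\mathfrak l$ is an irreducible local system on $\mathcal C$.

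The full twist of $z_0,\dots,z_k$ acts on $F$ as $a^\flat$, where $a\in A_I$ is a loop enclosing $z_1,\dots,z_k$. By Lemmas 3.1(2) and 3.2, it acts semisimply on $\mathfrak l$.

Let $Y$ be the smooth variety of tuples $(f,w_0,\dots,w_k,z_{k+1},\dots,z_n)$ in which the $w_i$ are distinct, the $z_j$ are distinct and non-zero, and $fw_i\ne z_j$. Setting $z_i=fw_i$ identifies $\{f\ne0\}$ with the product of $\mathbb C^*$ and a dense Zariski open subset of $\mathcal C$. So $\mathfrak l$ pulls back to an irreducible local system there. Let $\mathcal M$ be its intermediate extension to $Y$.

Up to a shift, $\Psi_f\mathcal M$ is a local system with fibre $\mathfrak l$ on $Y_0=\{f=0\}$. Its monodromy operator is the full twist above, so the filtration is trivial. Therefore $\pi_1Y_0$ acts completely reducibly on $\mathfrak l$.

Moving $w_0$ gives a normal subgroup of $\pi_1Y_0$ whose image in $L$ is $\rho(A_I)$. By Clifford's theorem, $\mathfrak l$ is a completely reducible $H_I$-module. It is also faithful, so $H_I$ is reductive. $\square$

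The group $H/Z(H)$ is a product of simple groups, and $A$ injects into one of them. Fix the corresponding almost simple normal subgroup $S$ of $H$.

## 4. The Reflection Lemma

For an $H_I$-module $X$ put

$$e_I(X)=\sum_{i\in I}\operatorname{codim}X^{T_i}-\dim X.$$

This is additive in $X$. It is non-negative when $X$ is irreducible and non-trivial, because the spaces $X^{T_i}$ then meet in $0$. This is the easy case of Scott's inequality [17].

**Definition 4.1.** A non-trivial irreducible $H$-module $U$ is a *reflection module* if $e(U)=0$.

For such a module let $U_i=\bigcap_{j\ne i}U^{T_j}$, and let $R_i$ be the sum of the non-trivial weight spaces of $T_i$. The map $U\to\bigoplus U/U^{T_i}$ is injective and the map $\bigoplus R_i\to U$ is surjective, so both are bijective. Hence

$$U=\bigoplus_i U_i=\bigoplus_i R_i .$$

Let $\pi_i^U$ and $\theta_i^U$ be the projections onto $U_i$ and $R_i$. The dual $U^*$ is also a reflection module, and $\theta_i^U$ is the transpose of $\pi_i^{U^*}$. Modules of this shape are familiar from middle convolution [8].

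We write the adjoint action of $L$ by juxtaposition. The group $K$ is a torus, possibly times the additive group. So we may choose $u\in\operatorname{Lie}K$ lying in the Lie algebra of no proper closed subgroup of $K$. Let $M\subset\mathfrak l$ be the span of $Hu$.

By Lemma 3.2, $hu=(h^\flat)^{-1}u$, and $h^\flat$ commutes with $H$. Thus an element of the group algebra of $H$ that kills $u$ kills all of $M$. We may therefore identify $M$ with the image of that algebra in $\operatorname{End}M$:

$$M=\bigoplus_{U\in\mathcal T}\operatorname{End}U,\qquad u=1.\tag{4.1}$$

Here $\mathcal T$ is a finite set of pairwise non-isomorphic irreducible $H$-modules. An element $h\in H$ acts by left multiplication, and $h^\flat$ acts by right multiplication by $h^{-1}$. We also write $h$ for $hu\in M$. Products in $M$ refer to (4.1), while brackets always refer to $\mathfrak l$.

**Reflection Lemma.** *Every non-trivial $U\in\mathcal T$ is a reflection module. Let $p_i\in M$ be the sum of the $\pi_i^U$ over these $U$. There is an $H$-fixed element $r_i\in\mathfrak l$ with*

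$$[r_i,h]=[hp_i,h]\qquad\text{for all }h\in H.\tag{4.2}$$

*Proof.* By (2.1), $K$ lies in the product of the commuting closures of the groups $\langle\rho(\tau_i)\rangle$. So $u=t_1+\dots+t_m$, where $[t_i,u]=0$ and $T_j$ fixes $t_i$ for $j\ne i$.

Since $H$ is reductive, there is an $H$-equivariant projection $\mathfrak l\to M$. Let $P_i$ be the component in $\operatorname{End}U$ of the image of $t_i$. Then $\sum P_i=1$ and $P_iU\subset U_i$. Hence $U=\sum U_i$.

Suppose $U$ is non-trivial. If $\sum v_i=0$ with $v_i\in U_i$, then $T_i$ also fixes $v_i$, so $v_i=0$. Thus the sum is direct, and $U^{T_i}=\bigoplus_{j\neq i}U_j$. It follows that $e(U)=0$.

For $g\in T_j$, both $(g-1)t_i$ and $(g-1)p_i$ equal $(g-1)u$ if $j=i$, and both vanish otherwise. So $r_i=p_i-t_i$ is fixed by $H$. Applying $h$ to $[t_i,u]=0$ gives (4.2). $\square$

Let $\mathcal X$ be the set of those $U\in\mathcal T$ on which $S$ acts non-trivially. It is not empty. Otherwise $S$ would centralize $K$, hence be normal in $L$, hence equal $L$, and this would force $\rho(y)=1$.

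## 5. Reflection Modules

In this section we replace $H$ by a finite cover that is the product of a torus and simply connected simple groups. We replace $S$, $T_i$ and $H_I$ by the identity components of their preimages. The numbers $e_I$ do not change.

Let $X$ be an irreducible $H_I$-module of dimension $d>1$, and let $\mu_i$ be the largest multiplicity of a weight of $T_i$ on $X$. The tori have no common eigenvector, so

$$\sum_{i\in I}(d-\mu_i)\ge d.\tag{5.1}$$

In particular, if $e_I(X)=0$ then $\dim X^{T_i}=\mu_i$ for all $i\in I$.

**Lemma 5.1.** *Every $H_I$-submodule of a reflection module $U$ has $e_I\le0$.*

*Proof.* The space $U^{H_I}=\bigoplus_{j\notin I}U_j$ has an $H_I$-invariant complement, by the Reductivity Lemma. This complement has $e_I=0$, so each of its constituents has $e_I=0$. The trivial module has $e_I=-1$. $\square$

**Lemma 5.2.** *Let $X,X'$ be irreducible $H_I$-modules of dimensions $d,d'>1$. If three of the tori act on $X$ by non-scalar groups, then $e_I(X\otimes X')>0$.*

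*Proof.* The fixed space of $T_i$ on $X\otimes X'$ has dimension at most $\mu_id'$, and also at most $\mu_i'd$. By (5.1), $e_I(X\otimes X')\ge0$. Equality forces equality in (5.1) and in both bounds.

Equality in the second bound says that the inverse of each weight of $X$ is a weight of $X'$. Equality in the first then says that each weight of $X$ has multiplicity $\mu_i$. So $d-\mu_i\ge d/2$ whenever $T_i$ is non-scalar. This happens three times, which contradicts equality in (5.1). $\square$

**Natural Module Lemma.** *The group $S$ is $SL_N$, $Sp_N$ or $Spin_N$, with $N\ge125$. Let $W$ be its natural module. Every $U\in\mathcal X$ is $W$ or $W^*$, tensored with a character of $H$.*

*Proof.* Write $U=X\otimes X'$, where $X$ is a module for $S$ and $X'$ is a module for the remaining factors. Since $A$ injects into $S/Z(S)$, no $T_i$ is scalar on $X$. By Lemma 5.2, $X'$ is a character.

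*Step 1: $S$ is classical, and five of the tori are small.* Put $\varepsilon_i=\dim U_i/\dim U$, so that $\sum\varepsilon_i=1$. Let $I$ consist of five indices with the smallest $\varepsilon_i$. Then $\sum_{i\in I}\varepsilon_i\le1/200$.

Let $a_i\neq0$ be the component in $\operatorname{Lie}S$ of a generic element of $\operatorname{Lie}T_i$, and place it in a Cartan subalgebra. Let $\Phi$ be an orbit of roots under the Weyl group. In types $B$ and $C$ we take the orbit of the roots $\pm\epsilon_j\pm\epsilon_l$. Let $\varphi_i>0$ be the proportion of $\Phi$ that does not vanish on $a_i$.

For a weight $\mu\ne0$ of $S$, choose $\alpha\in\Phi$ not orthogonal to $\mu$. The weights $w\mu$ and $ws_\alpha\mu$ differ on $a_i$ for a proportion $\varphi_i$ of the elements $w$ of the Weyl group. So a proportion at least $\varphi_i/2$ of the orbit of $\mu$ avoids any given value on $a_i$.

The zero weight space has at most half the dimension of $U$, because two suitable Cartan subalgebras generate $\operatorname{Lie}S$. Consequently

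$$\varphi_i\le4\varepsilon_i .$$

Some $\varphi_i$ is thus at most $1/250$. Hence $|\Phi|\geq250$ and $S$ is classical.

For $SL_N$, let $\nu_i$ be the codimension of a largest eigenspace of $a_i$ on $W$. In the other cases let $\nu_i$ be the codimension of its kernel. Counting roots gives $\varphi_i\ge\nu_i/2N$. Therefore

$$5\le\sum_{i\in I}\nu_i\le N/25.$$

The five chosen eigenspaces meet in a subspace of codimension at most $N/25$. Since $H_I$ is reductive, there is an $H_I$-invariant decomposition $W=W_0\oplus W_1$, with $H_I$ scalar on $W_1$ and $6\le k=\dim W_0\le N/2$. In the symplectic and orthogonal cases we take the sum orthogonal, with $H_I$ trivial on $W_1$.

*Step 2: branching.* Let $\lambda$ be the highest weight of $U$. In the orthogonal case $\lambda$ is integral. Indeed, suppose it is half-integral, and change the signs of one zero and one non-zero coordinate of $a_i$. This alters the value of every weight on $a_i$, which gives $\varepsilon_i\ge1/2$, a contradiction.

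Suppose now that $U$ is neither $W$ nor $W^*$ as an $S$-module. We claim that the following holds after twisting $W_0$ by a character, and dualizing it if necessary. The $H_I$-module $U$ contains a character $\psi$, and it contains either

- (a) $\psi\otimes W_0\otimes W_0^*$, or
- (b) $\psi\otimes W_0$, and also $\psi\otimes\operatorname{Sym}^2W_0$ or $\psi\otimes\Lambda^2W_0$.

We use the interlacing rules of [11], §8.1. For $SL_N$, regard $U$ as a $GL_N$-module, normalized by $\lambda_k=0$. A highest weight $\mu$ of $GL_k$ occurs exactly when $\lambda_j\ge\mu_j\ge\lambda_{j+N-k}$ for all $j$. So $0$ occurs. If $\lambda_1>0>\lambda_N$, then $(1,0,\dots,0,-1)$ occurs, and we get (a). If $\lambda_N=0$, then $(1)$ occurs, and so does $(2)$ or $(1,1)$, and we get (b). The case $\lambda_1=0$ is dual.

For the other groups, $\lambda$ has at most $N/2\leq N-k$ rows. The interlacing rules show that $0$, $(1)$, and one of $(2)$, $(1,1)$ occur on restriction to $Sp_k$ or $SO_k$. This is (b).

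*Step 3: a contradiction.* Choose an irreducible constituent $X$ of $W_0$ such that $A_I$ injects into $PGL(X)$. All five tori are non-scalar on $X$. In case (a), the module $(\psi\otimes X)\otimes X^*$ contradicts Lemmas 5.1 and 5.2.

In case (b), Lemma 5.1 shows that $\psi$ is non-trivial on at most one of the five tori, and that $X'=\psi\otimes X$ has $e_I=0$. Write $d=\dim X'$, $f_i=\dim X'^{T_i}$ and $d_i=d-f_i\ge1$. Then $d=\sum_{i\in I}d_i\ge5$. The multiplicities $m_\chi$ of the weights of $T_i$ on $X'$ are at most $f_i$.

The module $U$ contains $Z=\psi^{-1}\otimes\operatorname{Sym}^2X'$ or $Z=\psi^{-1}\otimes\Lambda^2X'$, of dimension $d(d\pm1)/2$. Using $\sum d_i=d$, and writing characters additively, we find

$$2e_I(Z)=\sum_{i\in I}\delta_i,\qquad \delta_i=f_i(d\pm1)-\Big(\sum_\chi m_\chi m_{\psi-\chi}\pm m_{\psi/2}\Big).$$

Here $m_{\psi/2}=0$ if $\psi/2$ is not a weight. Always $\delta_i\ge-f_i>-d$. If $\psi$ is trivial on $T_i$, then

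$$\delta_i=f_id_i-\sum_{\chi\ne0}m_\chi m_{-\chi}\ \ge\ \max\{0,\ d_i(d-\tfrac32d_i)\}.$$

At least four indices are of this kind, and two of them have $d_i\le d/3$. For those two, $\delta_i\ge d-\frac32$. Thus $2e_I(Z)\geq d-3>0$, contrary to Lemma 5.1. $\square$

**Proposition 5.3.** *For a suitable index $i$, the elements $gp_ig^{-1}-p_i$, with $g\in S$, span $\bigoplus_{U\in\mathcal X}\mathfrak{sl}(U)$.*

*Proof.* Fix $U\in\mathcal X$. Let $\Xi$ be the set of characters $\chi$ for which $U\otimes\chi$ is a reflection module. Every member of $\mathcal X$ is one of these modules or the dual of one.

Choose $j$ with $\dim U_j$ largest. For $l\neq j$, the space $U^{T_l}$ has more than half the dimension of $U$. By the remark after (5.1), each $\chi\in\Xi$ is trivial on $T_l$. So the spaces $E_\chi=(U\otimes\chi)^{T_j}$ are distinct weight spaces of $T_j$, and each is complementary to $U_j$.

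Fix $i\ne j$. Write $\pi^\chi,\theta^\chi\in\operatorname{End}U$ for the projections $\pi_i,\theta_i$ of $U\otimes\chi$.

*Claim: the operators $\pi^\chi$, $\theta^\chi$ ($\chi\in\Xi$) and $1$ are linearly independent.*

Let $J$ be the complement of $j$. Since $H_J$ is reductive, $U=R\oplus U_j$, where $R=\bigoplus_{l\in J}R_l$. Projecting $E_\chi$ to $R$ gives a decomposition $R=\bigoplus_{l\in J}R^{H_{J\setminus l}}$, which does not depend on $\chi$. Let $\pi$ be the projection of $R$ onto its $i$-th summand, and let $\theta$ be the projection of $R$ onto $R_i$. Then:

- $\pi^\chi$ kills $U_j$, has image in $E_\chi$, and induces $\pi$ on $U/U_j=R$;
- $\theta^\chi$ has image in $R$, restricts to $\theta$ on $R$, and kills $E_{\chi'}$ exactly when $\chi'\ne\chi$.

If $\pi=\theta$, then $T_i$ commutes on $U$ with each $T_l$, $l\in J\setminus i$. This is impossible, as $A$ injects into $PGL(U)$. So the non-zero idempotents $\pi$ and $\theta$ are linearly independent.

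Suppose $\sum b_\chi\pi^\chi+\sum c_\chi\theta^\chi=c$. The diagonal block on $U_j$ gives $c=0$. The diagonal block on $R$ gives $\sum c_\chi=0$. Hence $\sum b_\chi\pi^\chi$ vanishes on $R$, and therefore on $U$. The $E_\chi$ are independent, so every $b_\chi$ is $0$. Restricting to $E_\chi$ now gives $c_\chi=0$. This proves the claim.

The span in the statement is the $S$-module generated by the traceless parts of the $\pi_i^{U'}$, $U'\in\mathcal X$, taken together as one vector. A vector generates a direct sum of copies of an irreducible module exactly when its components are linearly independent.

For $SL_N$, each $\mathfrak{sl}(U')$ is the adjoint module. After transposing where necessary, the components are the traceless parts of distinct operators $\pi^\chi$, $\theta^\chi$. The claim applies.

In the other cases every $U'$ has the form $U\otimes\chi$. The module $\mathfrak{sl}(U)$ is the sum of two non-isomorphic irreducible modules, consisting of the self-adjoint and the skew-adjoint operators. If $U^*\cong U\otimes\kappa$, the adjoint of $\pi^\chi$ is $\theta^{\kappa/\chi}$. By the claim, each of the two families $\pi^\chi\pm\theta^{\kappa/\chi}$ is independent modulo scalars. $\square$

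## 6. A Nilpotent Ideal

Decompose $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1\oplus\mathfrak l_2$ under $S$. Here $\mathfrak l_0$ is the fixed part, $\mathfrak l_1$ is the sum of the copies of $W$ and $W^*$, and $\mathfrak l_2$ is the sum of the other isotypic components.

The modules $W\otimes W$, $W\otimes W^*$ and $W^*\otimes W^*$ are multiplicity free and contain neither $W$ nor $W^*$. So $[\mathfrak l_1,\mathfrak l_1]\subset\mathfrak l_0\oplus\mathfrak l_2$. Let

$$\beta:\mathfrak l_1\times\mathfrak l_1\to\mathfrak l_2$$

be the $\mathfrak l_2$-component of the bracket. It is equivariant under $S$, under $S^\flat$ and under $\operatorname{ad}\mathfrak l_0$.

Write $M=X\oplus C$, where $X=\bigoplus_{U\in\mathcal X}\operatorname{End}U\subset\mathfrak l_1$ and $C\subset\mathfrak l_0$. Let $h_X$, $h_C$, $h_U$ denote the components of $h\in H$.

Let $g\in S$. Apply $g^\flat$ to (4.2) and then replace $h$ by $hg$. The result is $[g^\flat r_i,h]=[h\,gp_ig^{-1},h]$. By Proposition 5.3, for each $U\in\mathcal X$ and each $q\in\mathfrak{sl}(U)$ there is therefore an $r_q\in\mathfrak l_0$ with $[r_q,h]=[h_Uq,h]$ for all $h\in H$. The three components of this equation are

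$$[r_q,h_C]=[h_Uq,h_X],\tag{6.1}$$

$$[r_q,h_X]=[h_Uq,h_C],\tag{6.2}$$

$$\beta(h_Uq,h_X)=0.\tag{6.3}$$

**Lemma 6.1.** $\beta(X,X)=0$.

*Proof.* Let $h$ in (6.3) range over the connected center of $H$. Two members of $\mathcal X$ differ either in their central character or as $S$-modules. In the second case their tensor products with $U$ have no common $S$-constituent. So $\beta(q,1_{U'})=0$ for all $U,U'\in\mathcal X$ and $q\in\mathfrak{sl}(U)$.

Under $S\times S^\flat$, the space $\operatorname{End}U\otimes\operatorname{End}U'$ is the sum of the pairwise non-isomorphic irreducible modules $\operatorname{Hom}(Z',Z)$, where $Z,Z'$ are $S$-constituents of $U\otimes U'$. By its definition, $\beta$ kills those with $Z$ trivial. For $Z$ non-trivial, it suffices to find $q$ such that $q\otimes1$ has a non-zero component in $\operatorname{Hom}(Z',Z)$.

Take $0\ne b\in Z'$ and regard it as an $N\times N$ matrix. If $b$ is invertible, the vectors $(q\otimes1)b$ fill a hyperplane of $U\otimes U'$. If not, they include $U\otimes v$ for some $v\ne0$, and this subspace generates $U\otimes U'$ as an $S$-module. In neither case do they all lie in the invariant complement of $Z$. $\square$

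**Lemma 6.2.** *Let $V_1,V_2,V_3$ be $S$-submodules of $\mathfrak l_1$ with $\beta(V_a,V_b)=0$ for $a\neq b$. Then $[[V_1,V_2],V_3]=0$.*

*Proof.* We may suppose the $V_a$ irreducible. Then $[V_a,V_b]$ is a trivial quotient of $V_a\otimes V_b$, so it has dimension at most $1$. Given $v_1\in V_1$ and $v_2\in V_2$, some non-zero $v_3\in V_3$ therefore commutes with both, and hence with $[v_1,v_2]$. As $S$ fixes $[v_1,v_2]$, this element commutes with all of $V_3$. $\square$

Let $X_k\subset\mathfrak l_1$ be the span of the elements $wx$, where $x\in X$ and $w$ is a product of at most $k$ operators $\operatorname{ad}c$ with $c\in C$.

**Proposition 6.3.** $\beta(X,X_k)=0$ *for all $k\geq0$.*

*Proof.* The case $k=0$ is Lemma 6.1. Assume the statement for $k$, and let $w$ be a product of at most $k$ operators. By equivariance it is enough to prove that

$$\beta([x,c],wx')=0\qquad(x,x'\in X,\ c\in C).$$

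We may suppose that $x\in\operatorname{End}U$ and $x'\in\operatorname{End}U'$ have rank one.

Choose an element $s$ of the group algebra of $S$ such that $x's=x'$, and such that $s$ has rank at most one on $W$ and on $W^*$. Write $x=v\otimes\eta$, with $v\in U$ and $\eta\in U^*$. Choose a non-zero $v_0\in U$ killed by both $s$ and $\eta$, and put $q=v_0\otimes\eta$. Then $q\in\mathfrak{sl}(U)$, $sq=0$, and $x\in(\operatorname{End}U)q$. We need three properties of $r_q$.

(1) *$[x,c]=[r_q,\tilde x]$ for some $\tilde x\in X$.* The $H$-modules $U\otimes U''$, for $U''\in\mathcal T\setminus\mathcal X$, are irreducible and pairwise non-isomorphic. So the tensors $h_U\otimes h_C$ span $\operatorname{End}U\otimes C$. Now use (6.2).

(2) *$[r_q,x']=0$.* Replace $h$ by $hg$ in (6.2), with $g\in S$. This does not change $h_C$. Taking a linear combination over $g$ gives $[r_q,h_Xs]=[h_Usq,h_C]=0$. The $h_X$ span $X$, and $x'\in Xs$.

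(3) *$[r_q,wx']=w[r_q,x']$.* By (6.1), $[r_q,C]\subset[X,X]$. By Lemma 6.2 and the inductive hypothesis, $[X,X]$ commutes with $X_k$. So the other terms in the Leibniz rule vanish.

Finally, apply $\operatorname{ad}r_q$ to the equation $\beta(\tilde x,wx')=0$. By (1), (2) and (3), the result is $\beta([x,c],wx')=0$. $\square$

*Proof of the Main Theorem.* Let $X_\infty=\bigcup X_k$. Proposition 6.3 and the equivariance of $\beta$ under $\operatorname{ad}C$ give $\beta(X_\infty,X_\infty)=0$. By Lemma 6.2,

$$\mathfrak n=X_\infty+[X_\infty,X_\infty]$$

is a nilpotent subalgebra of $\mathfrak l$. It is non-zero because $\mathcal X\neq\emptyset$.

The subalgebra $\mathfrak n$ is stable under $H$, $\operatorname{ad}C$ and $\operatorname{ad}X$. Since $u\in X\oplus C$, it is stable under $\operatorname{ad}u$, and hence under $K$ by the choice of $u$. But $H$ and $K$ generate $L$. So $\mathfrak n$ is a non-zero nilpotent ideal of the simple Lie algebra $\mathfrak l$, a contradiction. $\square$

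## 7. $\operatorname{Aut}^0G$

We return to $G=W(\Gamma,o)$. For a subgraph $\Lambda$, let $\operatorname{lk}\Lambda$ be spanned by the vertices adjacent to every vertex of $\Lambda$. We allow $\Lambda=\emptyset$, and then $\operatorname{lk}\Lambda=\Gamma$.

**Theorem 7.1.** *Suppose that $\Gamma\setminus\Lambda$ is a disjoint union of subgraphs $\Delta_1,\dots,\Delta_n$ with no edges between them, where $n>1000$. Suppose also that each group $\langle\Delta_i\cap\operatorname{lk}\Lambda\rangle$ is infinite. Then no subgroup of finite index in $\operatorname{Aut}^0G$ is isomorphic to a group of semisimple matrices in characteristic zero.*

*Proof.* Choose $g_i\in\langle\Delta_i\cap\operatorname{lk}\Lambda\rangle$ of infinite order. The $g_i$ lie in distinct free factors of $\langle\Gamma\setminus\Lambda\rangle$, so they form a basis of a free group $F_n$.

For $i\ne j$, conjugating the vertices of $\Delta_i$ by $g_j$ defines an element of $\operatorname{Aut}^0G$, because $g_j$ commutes with $\Lambda$. These elements generate a group $Q$ that preserves $F_n$ and maps onto $\operatorname{Aut}^0F_n$.

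An element of $Q$ conjugates each $\Delta_i$ by some $w_i\in F_n$ in which $g_i$ has exponent sum zero. If it fixes $g_i$, then $w_i\in\langle g_i\rangle$, so $w_i=1$. Thus $Q\cong\operatorname{Aut}^0F_n$.

By Lemma 2.1, every subgroup of finite index in $Q$ contains a copy of $\operatorname{Aut}^0F_n$. Now apply the Main Theorem. $\square$

The theorem applies, for example, to the free product of $2n$ groups of order two, which has no transvections.

**Corollary 7.2.** *Under the same hypotheses, no subgroup of finite index in $\operatorname{Aut}^0G$ or $\operatorname{Aut}G$ embeds in*

1. *a cocompact lattice of a linear semisimple Lie group;*
2. *the group of rational points of an anisotropic reductive group over a field of characteristic zero;*
3. *the multiplicative group of a finite-dimensional division algebra over such a field.*

*Proof.* Each of these is a linear group in characteristic zero whose elements are all semisimple. $\square$

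## 8. Unipotent Elements

Semisimplicity was used only to show that the groups $H_I$, including the $T_i$, are reductive. Since reductivity passes to quotients, the proof gives a statement about arbitrary complex representations.

*For $n>1000$, suppose $\rho$ is a faithful complex representation of $\operatorname{Aut}^0F_n$. Then for every sufficiently divisible $N$, one of the groups $\rho\langle x_i^N:i\in I\rangle$ has non-reductive Zariski closure.*

When $H$ is not reductive, the projection used in the Reflection Lemma need not exist. The elements $t_i$ may then generate a non-split extension of a trivial module by $M$, and we do not know how to exclude this. We conjecture that $\operatorname{Aut}^0F_n$ is not linear over any field once $n$ is large.
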